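\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\Q}{\mathcal Q}
\newcommand{\E}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title[Collar formation and the drainage law]{Collar formation and the drainage law for three-dimensional thin films in long rotating cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
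We study the long-time behaviour of a capillary-driven three-dimensional rimming flow without gravity when the aspect ratio $\ell$ of the cylinder exceeds the Rayleigh--Plateau threshold $\pi$. No symmetry or smallness of the initial film is assumed.

For every $\ell>\pi$ we classify the stationary solutions with zero contact angle. Weak solutions with less energy than the uniform film approach axisymmetric collars, outside a set of times of density zero. The collars separate only in infinite time.

For $\pi<\ell<2\pi$ such solutions converge to a half collar at one of the covers, and the mass outside the collar is at most $Ct^{-1/4}$. For $\ell\le 15\pi/8$ we prove the matching lower bound, identify the shape of the draining lobe, and show that the neck between lobe and collar has mean thickness of order $t^{-1/2}$. This establishes the drainage law that Hammond derived formally in 1983 for axisymmetric films.
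\end{abstract}

\maketitle

\section{Introduction}

This paper is about the Rayleigh--Plateau instability of a thin viscous film on the inner wall of a rotating cylinder. Let $\ell$ be the length of the cylinder divided by its radius, let $\T=\mathbb R/2\pi\mathbb Z$ and $\Omega=\T\times(0,\ell)$. In the capillary-driven lubrication limit, the film height $h(t,\theta,z)\ge0$ obeys
\begin{equation}\label{eq:rim}
h_t+h_\theta+\gamma\dv\bigl(h^3\nabla(\Delta h+h)\bigr)=\delta\,(h^3\cos\theta)_\theta\quad\text{in }\Omega,
\end{equation}
with $h_z=h_{zzz}=0$ at the covers $z=0,\ell$. The parameters $\gamma>0$ and $\delta\ge0$ measure surface tension and gravity. The model goes back to Pukhnachov \cite{Puk}.

Joussen, Laudien, Lienstromberg and Vel\'azquez \cite{JLLV} showed that for $\delta=0$ the uniform film is orbitally stable if $\ell\le\pi$ and unstable if $\ell>\pi$. They conjectured that the unstable solutions split along the axis into bubbles of size $\pi$, and that this happens in finite time \cite[after Proposition 5.3]{JLLV}. Our aim is to find out what becomes of these solutions. As in the conjecture, we take $\delta=0$. In the co-rotating frame, and after rescaling time, the equation reads
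\begin{equation}\label{eq:pde}
h_t+\dv(h^3\nabla p)=0,\qquad p=\Delta h+h .
\end{equation}

For films independent of $\theta$, this is the equation of Hammond \cite{Ham}. His computations and matched asymptotics give the following picture. The liquid gathers in \emph{collars}, which are multiples of $1+\cos(z-z_0)$ on an interval of length $2\pi$, or of length $\pi$ if $z_0$ lies on a cover. The rest forms shallow \emph{lobes}, which drain into the collars through thin \emph{necks}. A lobe of mass $M$ has slope of order $M$, while a collar has curvature of order one. Hence the neck has width $M$ and height $M^2$, and it carries the flux $M^5$. This gives
\begin{equation}\label{eq:law}
\text{mass of the lobe}\sim t^{-1/4},\qquad\text{thickness of the neck}\sim t^{-1/2}.
\end{equation}
The argument presupposes that the neck is quasi-stationary and axisymmetric. We prove \eqref{eq:law} without either assumption.

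\subsection{Further literature on collars and drainage}
The neck asymptotics behind \eqref{eq:law} are due to Jones and Wilson \cite{JW}, who studied the coalescence of drops. They reappear in the Rayleigh--Taylor instability of a film \cite{YH}. Lister, Rallison, King, Cummings and Jensen \cite{Lis} found that collars can slide along longer tubes, so that convergence to one equilibrium should not be expected for all $\ell$. Drainage driven by gravity follows different laws \cite{MWW}. All these works are formal or numerical. We are not aware of an earlier proof of either bound in \eqref{eq:law}, even in the axisymmetric case.

The closest rigorous work is that of Burchard, Chugunova and Stephens \cite{BCS} on a one-dimensional film on a cylinder at rest under gravity. They prove convergence to a hanging drop and show that it is no faster than $t^{-2/3}$; they obtain no upper bound in the presence of a dry region. Our qualitative convergence proof follows their scheme, which uses an argument of Cheung and Chou \cite{CC}. For the energy landscape of one-dimensional droplets we refer to \cite{LP}.

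Weak solutions and the entropy $\int1/h$ originate in \cite{BF}; see \cite{EG,Gru} for several dimensions and \cite{MST} for axisymmetric films on cylinders. Weighted entropies were used by Fischer \cite{Fis} to study the motion of contact lines. Giacomelli and Otto \cite{GO} combined energy and entropy estimates to derive a spreading law. Our analysis of the neck borrows the Bernstein technique behind the gradient estimates of Cheng and Yau \cite{CY} and Modica \cite{Mod}.

\subsection{Main results of the paper}
Section \ref{sec:not} fixes the notation. In Section \ref{sec:weak} we construct global weak solutions for all data of finite energy and entropy. All later results hold for every weak solution.

Section \ref{sec:collar} treats arbitrary lengths $\ell>\pi$. Theorem \ref{thm:class} shows that a stationary solution with zero contact angle either has the energy of the uniform film or is a sum of axisymmetric collars. By Theorem \ref{thm:conv}, a solution whose energy drops below that of the uniform film approaches such collars outside a set of times of density zero. The dry set has measure zero at all times, and at almost every time it contains no circle $\T\times\{z\}$. Thus the conjectured cells do form, with length $\pi$ at the covers and $2\pi$ in the interior, but they separate only in infinite time.

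Section \ref{sec:law} contains the main result, Theorem \ref{thm:main}. Let $\pi<\ell<2\pi$. Up to reflection and scaling, each of these solutions converges to the half collar $h_*=(1+\cos z)\one_{\{z<\pi\}}$. We prove that
\[
c\,t^{-1/4}\le\int_{\T\times(\pi,\ell)}h(t)\le C\,t^{-1/4}\qquad\text{for all large }t .
\]
The upper bound holds in the whole range, and the lower bound for $\ell\le15\pi/8$. In the latter case we also obtain the profile of the lobe and the law $t^{-1/2}$ for the neck, both in mean square over time.

The proof has two ingredients. First, for cubic mobility the time derivative of $\int\phi(z)/h$ is a quadratic form in $h$. We use three weights $\phi$, for which this form is positive up to terms that the neck controls. Secondly, Proposition \ref{prop:neck} bounds the neck by the dissipation of energy and entropy. This is a time-independent inequality which has the scaling of \eqref{eq:law} and needs no lower bound on $h$.

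We do not identify the prefactor in \eqref{eq:law}, and we do not know whether the lower bound persists for $15\pi/8<\ell<2\pi$. Touch-down on a null set in finite time is not excluded.

\section{Notation and functional setting}\label{sec:not}

\noindent\textsc{Reflection.} We identify functions on $\Omega$ with their even, $2\ell$-periodic extensions in $z$, and write $H^k$ for the Sobolev spaces of these extensions. Hence no boundary terms arise at the covers. Integrals are taken over $\Omega$ unless indicated otherwise, and $\|\cdot\|$ is the norm of $L_2(\Omega)$. Functions in $H^2$ are continuous and satisfy $\|\Delta u\|=\|\nabla^2u\|$. The letters $c,C$ denote positive constants that may change from line to line.

\medskip
\noindent\textsc{Energy and weighted entropies.} For $h\ge0$ with mean value $m>0$ we set
\[
E[h]=\frac12\int|\nabla h|^2-(h-m)^2,\qquad D[h]=\int_{\{h>0\}}h^3|\nabla p|^2 .
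\]
The uniform film has zero energy. The dissipation $D$ is defined for $h\in H^2$, and it is $+\infty$ unless $p\in H^1_{\rm loc}(\{h>0\})$. If it is finite, then $h\in H^3_{\rm loc}(\{h>0\})$. The Gagliardo--Nirenberg inequality gives
\begin{equation}\label{eq:GN}
\|h\|^2\le\tfrac12\|\nabla h\|^2+C\|h\|_{L_1}^2 ,
\end{equation}
so the energy controls the $H^1$-norm of non-negative functions of given mass.

A \emph{weight} is a non-negative $\phi\in W^2_\infty(0,\ell)$ with $\phi'(0)=\phi'(\ell)=0$. Smooth positive solutions of \eqref{eq:pde} satisfy $\frac{\mathrm d}{\mathrm dt}E=-D$ and $\frac{\mathrm d}{\mathrm dt}\int\frac{\phi}{2h}=-\Q_\phi[h]$, where
\begin{equation}\label{eq:Q}
\begin{aligned}
\Q_\phi[h]&=\int p\,\dv\bigl(\phi\nabla h-\tfrac12h\nabla\phi\bigr)\\
&=\int\phi\bigl(|\nabla^2h|^2-|\nabla h|^2\bigr)-\frac14\int\phi''\bigl(|\nabla h|^2+2hh_{zz}+h^2\bigr).
\end{aligned}
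\end{equation}
The second line follows by integration by parts and holds for all $h\in H^2$. A time-dependent weight is \emph{admissible} if it is Lipschitz in $(t,z)$, non-increasing in $t$, and bounded in $W^2_\infty(0,\ell)$ on bounded time intervals.

\section{Global weak solutions}\label{sec:weak}

\begin{definition}\label{def:weak}
Let $h_0\in H^1$ with $h_0\ge0$ and $1/h_0\in L_1$. A \emph{weak solution} of \eqref{eq:pde} is a non-negative function
\[
h\in C([0,\infty);L_2)\cap L_{\infty,\rm loc}([0,\infty);H^1)\cap L_{2,\rm loc}([0,\infty);H^2)
\]
with $h(0)=h_0$ and the following properties.
\begin{itemize}
\item[(i)] $\frac{\mathrm d}{\mathrm dt}\int h\varphi=-\int p\dv(h^3\nabla\varphi)$ in the sense of distributions, for all smooth $\varphi$.
\item[(ii)] $E[h(t)]+\int_s^tD[h]\le E[h(s)]$ for $s=0$ and almost all $s>0$, and for all $t\ge s$.
\item[(iii)] For all admissible weights and all $T>0$,
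\begin{equation}\label{eq:ent}
\int\frac{\phi(T)}{2h(T)}+\int_0^T\Q_{\phi(t)}[h(t)]\dd t\le\int\frac{\phi(0)}{2h_0}.
\end{equation}
\end{itemize}
\end{definition}

By (i), mass is conserved. Positive strong solutions satisfy (i)--(iii) as long as they exist. The following construction is that of \cite{EG,Gru}; we include it because of the weights.

\begin{proposition}[Global existence]
For every $h_0$ as in Definition \ref{def:weak} there exists a weak solution.
\end{proposition}

\begin{proof}
Replace the mobility $h^3$ by $a_\eps(h)=\min\{\max\{h,\eps\},1/\eps\}^3$. For a Fourier--Galerkin approximation, testing with $-\Delta h$ gives
\[
\tfrac{\mathrm d}{\mathrm dt}\|\nabla h\|^2+\eps^3\|\nabla\Delta h\|^2\le C_\eps\|\nabla h\|^2 .
\]
By compactness we obtain a global solution $h_\eps$ that lies in $L_2(H^3)\cap H^1(H^{-1})$ on bounded time intervals. Testing with $p_\eps=\Delta h_\eps+h_\eps$ gives the energy identity with dissipation $D_\eps=\int a_\eps(h_\eps)|\nabla p_\eps|^2$.

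Let $G_\eps\in C^2(\mathbb R)$ equal $1/(2s)$ on $[\eps,1/\eps]$ and satisfy $G_\eps''=1/a_\eps$. Then $0\le G_\eps(s)\le1/(2s)+\eps^3s^2$ for $s>0$, and $G_\eps(s)\ge s^2/(2\eps^3)$ for $s\le0$. The function $b_\eps=a_\eps G_\eps'$ is $1$-Lipschitz and equals $-s/2$ on $[\eps,1/\eps]$. Testing with $\phi G_\eps'(h_\eps)$ and using $\phi_t\le0$, we find
\begin{equation}\label{eq:enteps}
\frac{\mathrm d}{\mathrm dt}\int\phi\,G_\eps(h_\eps)+\int p_\eps\dv\bigl(\phi\nabla h_\eps+b_\eps(h_\eps)\nabla\phi\bigr)\le0 .
\end{equation}
The energy identity, \eqref{eq:GN} and the bound on $G_\eps$ for $s\le0$ give $\|h_\eps\|_{H^1}^2\le C(1+\int G_\eps(h_\eps))$. Now take $\phi=1$ in \eqref{eq:enteps} and apply Gronwall's lemma. Uniformly in $\eps$, this bounds $h_\eps$ in $L_\infty(H^1)\cap L_2(H^2)$, $\int G_\eps(h_\eps)$ in $L_\infty$, $D_\eps$ in $L_1$, and hence $\partial_th_\eps$ in $L_2(H^{-2})$.

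By the Aubin--Lions lemma, a subsequence converges to some $h$ weakly in $L_2(H^2)$ and strongly in $C(L_2)\cap L_2(W^1_4)$. For almost every $t$ it converges in $H^1$ and uniformly. Fatou's lemma shows that $h(t)>0$ almost everywhere. Therefore $\nabla a_\eps(h_\eps)$ and $\nabla b_\eps(h_\eps)$ converge strongly in $L_2(L_2)$, and (i) follows. Property (iii) follows from \eqref{eq:enteps} and the weak lower semicontinuity of $\iint\phi(\Delta h)^2$. At times of uniform convergence, weak compactness of $\nabla p_\eps$ on compact subsets of $\{h(t)>0\}$ gives $D[h(t)]\le\liminf D_\eps(t)$. With Fatou's lemma this proves (ii).
\end{proof}

\section{Stationary solutions and break-up of the film}\label{sec:collar}

\subsection{Stationary solutions with dry regions}
We call a non-negative $H\in H^2$ with $m>0$ \emph{stationary} if $D[H]=0$. The $H^2$-regularity encodes a zero contact angle. A \emph{collar configuration} is a finite sum
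\[
H(z)=\sum_j\kappa_j\bigl(1+\cos(z-z_j)\bigr)\one_{\{|z-z_j|<\pi\}},\qquad\kappa_j>0,\quad z_j\in\{0,\ell\}\cup[\pi,\ell-\pi],
\]
in which the intervals $\{|z-z_j|<\pi\}$ are disjoint. The positive stationary solutions in the co-rotating frame are known \cite{Puk,JLLV}. The next result allows arbitrary dry sets.

\begin{theorem}[Characterisation of stationary solutions]\label{thm:class}
Let $\ell>\pi$ and let $H$ be stationary. Then $E[H]\le0$. If $E[H]=0$, then $H=m+a_1\cos\theta+a_2\sin\theta+a_3\cos z$, with $a_3=0$ unless $\ell\in\pi\mathbb N$. If $E[H]<0$, then $H$ is a collar configuration.
\end{theorem}

\begin{proof}
We work on the doubled torus. Let $U$ be a component of $\{H>0\}$. Then $p$ equals a constant $\kappa$ on $U$, and we claim that $G=H\one_U$ solves
\begin{equation}\label{eq:obst}
\Delta G+G=\kappa\one_{\{G>0\}} .
\end{equation}
Let $\beta_\eta$ be smooth and convex, with $\beta_\eta=0$ on $[0,\eta]$ and $\beta_\eta'=1$ on $[2\eta,\infty)$. Since $\Delta H=0$ almost everywhere on $\{H=0\}$,
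\[
\int\beta_\eta''(H)|\nabla H|^2=\int\bigl(1-\beta_\eta'(H)\bigr)\Delta H\to0\qquad(\eta\to0).
\]
Hence $\Delta(\one_U\beta_\eta(H))\to\one_U\Delta H$ in $L_1$, which proves \eqref{eq:obst}. Integration gives $\kappa|U|=\int_UH>0$.

Summing over the components yields $\int pH=\int p^2$, and therefore $E[H]=-\frac12\int(p-m)^2\le0$. In the case of equality $\Delta H+H=m$, and the stated form follows from Fourier series.

Now let $d=G(\theta+s,z)-G(\theta,z)$ for some $s\in\T$. Since $\kappa>0$, equation \eqref{eq:obst} gives $(\Delta d+d)\,d\ge0$, so $\int|\nabla d|^2\le\int d^2$. But $d$ has zero mean on each circle $\T\times\{z\}$. Wirtinger's inequality thus forces $d\in\operatorname{span}\{\cos\theta,\sin\theta\}$. Averaging over $s$, we find $G=g(z)+a\cos(\theta-\theta_0)$.

If $a\ne0$, then $G$ has at most one zero on each circle. If $a\ne0$ or $g>0$ everywhere, $U$ therefore has full measure, $p$ is constant and $E[H]=0$. Otherwise $U=\T\times J$ for an arc $J$. On $J$ we have $g''+g=\kappa$, and $g=g'=0$ at its ends. So $J$ has length $2\pi$ and $g$ is a collar. The restriction on the centres $z_j$ comes from the evenness of $H$.
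\end{proof}

\subsection{Convergence to collars}
For $\pi<\ell<2\pi$ there are two collar configurations of given mass, one half collar at each cover. The scaling $h\mapsto\lambda h(\lambda^3t)$ allows us to assume $m\ell=\pi$. The half collar at $z=0$ is then
\[
h_*=(1+\cos z)\one_{\{z<\pi\}} .
\]
Let $\Omega_d=\T\times(\pi,\ell)$ be its dry region and $\Sigma=\T\times\{\pi\}$ its contact line. For $h\ge0$ with the mass of $h_*$ we write
\[
u=h-h_*,\qquad M=\int_{\Omega_d}h,\qquad\E=E[h]-E[h_*],\qquad X=\|\nabla^2u\|^2 .
\]
Using $h_*''+h_*=\one_{\{z<\pi\}}$ and $\int u=0$, we compute
\begin{equation}\label{eq:expand}
\E=\tfrac12\bigl(\|\nabla u\|^2-\|u\|^2\bigr)+M,\qquad\Q_1[h]=X-\|\nabla u\|^2+2\int_\Sigma h_z .
\end{equation}

\begin{lemma}[Coercivity near the half collar]\label{lem:coer}
Let $\pi<\ell<2\pi$. There is $\eps_1>0$ such that $\|u\|\le\eps_1$ implies
\[
c\|u\|_{H^1}^2+\tfrac12M\le\E .
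\]
If in addition $h\in H^2$, then $\E\le C(X+M)$ and $\Q_1[h]\ge cX-M-2|\int_\Sigma h_z|$.
\end{lemma}

\begin{proof}
We claim that, for some $\nu>0$ and small $\|u\|$,
\begin{equation}\label{eq:gap}
\|u\|^2\le(1-\nu)\|\nabla u\|^2+M .
\end{equation}
Otherwise there is a sequence $u_n\to0$ in $L_2$ that violates \eqref{eq:gap} with $\nu=1/n$. The functions $u_n/\|u_n\|$ are non-negative on $\Omega_d$, where their integral is at most $\|u_n\|$. A weak $H^1$-limit $v$ of these functions vanishes on $\Omega_d$, has mean zero and satisfies $\|\nabla v\|\le\|v\|=1$. The first non-zero Neumann eigenvalue of $\T\times(0,\pi)$ is $1$, so there $v$ is a combination of $\cos\theta$, $\sin\theta$ and $\cos z$. No non-trivial such combination vanishes on $\Sigma$, a contradiction.

From \eqref{eq:gap} and $2\|\nabla u\|^2\le\|u\|^2+X$ we also get $(1+\nu)\|\nabla u\|^2\le X+M$. All assertions now follow from \eqref{eq:expand}.
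\end{proof}

\begin{theorem}[Break-up in infinite time]\label{thm:conv}
Let $\ell>\pi$, let $h$ be a weak solution, and set $E_\infty=\operatorname*{ess\,inf}_{t>0}E[h(t)]$.
\begin{itemize}
\item[(i)] We have $\int1/h(t)\le C(1+t)$ for all $t$. For almost every $t$, the film does not vanish identically on any circle $\T\times\{z\}$.
\item[(ii)] The set $\mathcal S$ of stationary solutions with mean $m$ and energy $E_\infty$ is not empty. For every $\eps>0$,
\[
\lim_{T\to\infty}\frac1T\bigl|\{t\le T:\dist_{H^1}(h(t),\mathcal S)>\eps\}\bigr|=0 .
\]
If $E_\infty<0$, then $\mathcal S$ consists of collar configurations.
\item[(iii)] If $E_\infty<0$ and $\ell<2\pi$, then $h(t)$ converges in $H^1$, as $t\to\infty$, to one of the two half collars.
\end{itemize}
\end{theorem}

\begin{proof}
By \eqref{eq:GN} and the energy inequality, $h$ is bounded in $H^1$ and $\int_0^\infty D[h]<\infty$. Inequality \eqref{eq:ent} with $\phi=1$ then gives
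\begin{equation}\label{eq:linear}
\int\frac1{h(T)}+\int_0^T\|h\|_{H^2}^2\dd t\le C(1+T).
\end{equation}
For almost every $t$, the $\theta$-average $\bar h(t,\cdot)$ is Lipschitz. Its reciprocal is integrable by Jensen's inequality, so it has no zero. This proves (i).

Suppose that $h(t_n)$ is bounded in $H^2$, that $D[h(t_n)]\to0$ and that $E[h(t_n)]\to E_\infty$. A subsequence converges uniformly and in $H^1$, and its limit lies in $\mathcal S$. By \eqref{eq:linear}, the times with $\|h\|_{H^2}>K$ have upper density at most $C/K^2$. For each $\eta>0$, the times with $D[h]>\eta$ or $|E[h]-E_\infty|>\eta$ have finite measure. Since $K$ is arbitrary, (ii) follows, with Theorem \ref{thm:class} for its last assertion.

In case (iii) we may thus assume, after reflection and scaling, that $h(t_n)\to h_*$ in $H^1$ along times $t_n\to\infty$ from which the energy inequality holds. For $t\ge t_n$, and as long as $\|u(t)\|\le\eps_1$, Lemma \ref{lem:coer} gives $c\|u(t)\|_{H^1}^2\le\E(t_n)$. Since $\E(t_n)\to0$ and $u$ is continuous in $L_2$, this holds for all $t\ge t_n$ when $n$ is large.
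\end{proof}

\begin{remark}
The condition $E_\infty<0$ holds whenever $E[h_0]<0$, for instance for $h_0=m+a\cos(\pi z/\ell)$ with $0<|a|<m$. It also holds for the unstable solutions of \cite[Proposition 5.3]{JLLV}, continued as weak solutions. Indeed, these are not stationary, and their energy tends to zero as $t\to-\infty$.
\end{remark}

\section{The drainage law for $\pi<\ell<2\pi$}\label{sec:law}

Let $L=\ell-\pi\in(0,\pi)$. The equilibrium shape of a lobe in $\Omega_d$ is
\[
\psi(z)=\cos(\ell-z)-\cos L .
\]
We set $A=M/\int_{\Omega_d}\psi$, so that $A\psi$ is the lobe of mass $M$.

\begin{theorem}[Drainage law]\label{thm:main}
Let $\pi<\ell<2\pi$ and let $h$ be a weak solution with $E_\infty<0$. Reflect and scale it so that $h(t)\to h_*$. Then there are constants $c,C,t_1>0$ and $\Lambda>1$, depending on the solution, such that the following holds for all $t,T\ge t_1$.
\begin{itemize}
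\item[(i)] (upper bound) $\frac12M(t)\le\E(t)\le Ct^{-1/4}$.
\end{itemize}
If $\ell\le15\pi/8$, then moreover:
\begin{itemize}
\item[(ii)] (lower bound) $M(t)\ge c\,t^{-1/4}$. In particular, $M$, $\E$ and $A$ are comparable to $t^{-1/4}$.
\item[(iii)] (shape of the lobe) $\displaystyle\frac1T\int_T^{2T}\|h(t)-A(t)\psi\|_{L_2(\Omega_d)}^2\dd t\le CT^{-3/4}$.
\item[(iv)] (thickness of the neck) $\displaystyle c\,T^{-1/2}\le\Bigl(\frac1T\int_T^{\Lambda T}\!\!\int_\T h(t,\theta,\pi)^2\dd\theta\dd t\Bigr)^{1/2}\le CT^{-1/2}$.
\end{itemize}
\end{theorem}

The error in (iii) is small compared with $A^2\sim T^{-1/2}$, so the lobe becomes axisymmetric as well. We first prove time-independent estimates for the neck and for the lobe. Their constants depend only on $\ell$.

\subsection{The neck}
For a length $w>0$ we define
\begin{equation}\label{eq:Z}
Z=w^4+\frac{D}{w}+w^3X,\qquad D=D[h].
\end{equation}
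A neck of width $w$ and height $w^2$ has $D\sim w^5$ and $X\sim w$, so that all three terms are of the same size.

\begin{proposition}[Neck estimate]\label{prop:neck}
There is $\eps_*\in(0,\min\{\eps_1,L\})$ with the following property. Let $h\in H^2$ be non-negative, with the mass of $h_*$, and suppose that $\|u\|\le\eps_*$, $\E\le\eps_*$ and $\E^2\le w\le\eps_*$. Then
\begin{equation}\label{eq:neck}
\int_\Sigma h^2\le CZ,\qquad\int_\Sigma|\nabla h|^2\le C\frac Z{w^2}.
\end{equation}
\end{proposition}

The dissipation $D$ says nothing where the film is very thin. There we use the next lemma, whose first part is a localised form of an inequality of Lions and Villani \cite{LV}.

\begin{lemma}\label{lem:thin}
Let $0\le h\in H^2$ and $\lambda>0$. Then
\[
\int_{\{0<h<\lambda\}}\frac{|\nabla h|^4}{h^2}\le C\int_{\{h<\lambda\}}|\nabla^2h|^2 .
\]
If $h\ge\lambda$ on $\{z\le2\pi/3\}$, then the right-hand side is at most $C(X+\sqrt\lambda)$.
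\end{lemma}

\begin{proof}
Multiply $\dv(|\nabla h|^2\nabla h)$ by $((h+\eta)^{-1}-(\lambda+\eta)^{-1})_+$ and integrate by parts. The Cauchy--Schwarz inequality and the limit $\eta\to0$ give the first assertion.

Since $h_*''$ is bounded and vanishes on $\Omega_d$, it remains to bound the area of $\{h<\lambda,\ z<\pi\}$. Fix $\theta$, and let $\mu$ be the length of the corresponding section, which lies in $[2\pi/3,\pi]$. Choose three of its points with gaps of at least $\mu/3$, and let $\zeta$ be the hat function on them with integral one. Then $\int h_{zz}\zeta\dd z$ is twice a second divided difference of $h$, so it is at most $18\lambda/\mu^2$. On the other hand, $h_*''\ge\frac12$ on the support of $\zeta$. If $\mu^2\ge72\lambda$, we conclude that $\int u_{zz}\zeta\dd z\le-\frac14$. As $\zeta\le3/\mu$, this gives $\mu\le48\int u_{zz}^2\dd z$. Integration in $\theta$ completes the proof.
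\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:neck}]
The second estimate in \eqref{eq:neck} follows from the first. Indeed, $h\ge0$ at $z=\pi\pm w$ implies
\[
|h_z(\theta,\pi)|\le\frac{h(\theta,\pi)}w+\int_{\pi-w}^{\pi+w}|h_{zz}|\dd z,
\]
so $\int_\Sigma h_z^2\le C(Z/w^2+wX+w^2)\le CZ/w^2$. Interpolation between $L_2(\Sigma)$ and $H^{3/2}(\Sigma)$ gives $\int_\Sigma h_\theta^2\le CZ^{1/3}X^{2/3}\le CZ/w^2$.

By the trace theorem $\int_\Sigma h^2\le C$. To prove the first estimate we may therefore assume $Z\le Z_0$ for a small constant $Z_0$. Then $w$ and $D$ are small and $X\le w^{-3}$. With Lemma \ref{lem:coer} and $w\ge\E^2$ we find
\[
\|u\|_{L_\infty}\le C\|u\|_{H^1}^{9/10}\|u\|_{H^2}^{1/10}\le C\E^{3/20},
\]
which is small as well.

The constants are chosen in the following order. A number $h_1\le\frac1{40}$ is fixed in Step 4. We then pick $z_1\in(\pi-\frac15,\pi)$ with $h_*(z_1)\le h_1/2$. A number $0<\rho<(\pi-z_1)/2$ is fixed in Step 6. Finally, $Z_0$ and $\eps_*$ are taken small depending on $\rho$. Constants depend on $\rho$ only where indicated. With $\Omega_1=\{z<z_1\}$ and $\Omega_2=\{z>z_1\}$, we may assume that $h\ge c$ on $\Omega_1$, that $h\le h_1$ on $\Omega_2$, and that $h\ge c\rho^2$ on $\{z\le\pi-\rho\}$.

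\step{Step 1: The interior of the collar.}
Let $\kappa$ be the mean of $p$ over $\Omega_1$, and put $f=p-\kappa$. By Poincar\'e's inequality,
\begin{equation}\label{eq:f}
\|f\|_{H^1(\Omega_1)}^2\le CD,\qquad\|f\|_{H^1(\{z<\pi-\rho\})}^2\le C_\rho D .
\end{equation}
Testing $\Delta u+u=\kappa-1+f$ with a fixed bump function in $\Omega_1$ gives $|\kappa-1|\le C(\|u\|_{L_\infty}+D^{1/2})$.

The function $U=h-\kappa h_*$ solves $\Delta U+U=f$ for $z<\pi$. Consider $-\Delta$ on $\{z<\pi-\rho\}$ with a Dirichlet condition at $z=\pi-\rho$. Its eigenvalues $k^2+(j+\frac12)^2\pi^2/(\pi-\rho)^2$, $j,k\in\mathbb N_0$, stay away from $1$, uniformly in $\rho$. Separation of variables, interior regularity and the embedding $H^3\subset C^1$ therefore yield
\begin{equation}\label{eq:xi}
\xi:=\max_{z=z_1}\bigl(|U|+|\nabla U|\bigr)\le C\|U(\cdot,\pi-\rho)\|_{L_2(\T)}+C_\rho D^{1/2}.
\end{equation}
In particular, $\xi$ is as small as we please.

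\step{Step 2: A Hardy inequality with weight $h$.}
Let $q=(p-\kappa)\min\{1,(8p-1)_+\}$, which is a Lipschitz function of $p$. For $\eta>0$ put $h_\eta=(h-\eta)_+$. Integration by parts and Young's inequality give
\[
\int h_\eta^2q^2\Delta h+\int h_\eta q^2|\nabla h|^2\le\int h_\eta^3|\nabla q|^2\le CD .
\]
By \eqref{eq:f}, the part of the first integral over $\Omega_1$ is at most $CD$ in modulus. On $\Omega_2\cap\{q\ne0\}$ we have $\Delta h=p-h\ge\frac1{10}$. Letting $\eta\to0$, we obtain
\begin{equation}\label{eq:hardy}
\int_{\Omega_2\cap\{p\ge1/4\}}\bigl(h^2+h|\nabla h|^2\bigr)f^2\le CD .
\end{equation}

\step{Step 3: An upper barrier where $p$ is positive.}
Let $H(z)=\kappa h_*(z-C_1\xi)$, with $C_1$ so large that $h\le H$ at $z=z_1$. In this step we write $x=z-\pi-C_1\xi$, and all integrals are restricted to $\Omega_2$. Put
\[
V=(h-H)_+,\qquad\chi=\min\{1,(4p-1)_+\},\qquad F=\chi V^{3/2}.
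\]
Since $V\le h$, we have $\int V^3|\nabla\chi|^2\le CD$, so $F\in H^1(\Omega_2)$ and $F=0$ at $z=z_1$. We test the equation
\[
\Delta(h-H)+(h-H)=p-\kappa\one_{\{x<0\}}
\]
with $\chi^2(V-\eta)_+^2$ and let $\eta\to0$. Since $p-V\ge\frac15$ where $\chi\ne0$, the result is
\[
\int\chi^2V|\nabla V|^2+\frac15\int_{\{x>0\}}\chi^2V^2\le CD+\int_{\{x<0\}}\bigl(F^2+\chi^2V^2|f|\bigr).
\]
The first term on the left is at least $\frac29\int F_z^2-CD$. The strip $\{x<0\}$ has width at most $\frac14$, so $\int_{\{x<0\}}F^2\le\frac1{16}\int F_z^2$. Moreover, $F^{4/3}\le\chi^2V^2+h^2\one_{\{1/4\le p\le1/2\}}$, and the last term has integral at most $CD$ by \eqref{eq:hardy}. Define
\[
I(\theta)=\int_{z_1}^\ell F_z^2\dd z+\int_{\{x>0\}}F^{4/3}\dd z .
\]
Using \eqref{eq:hardy} once more for the term with $f$, we arrive at
\begin{equation}\label{eq:I1}
\int_\T I\dd\theta\le CD+CD^{1/2}\Bigl(\int_{\{x<0\}}\frac{F^2}h\Bigr)^{1/2}.
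\end{equation}
Fix $\theta$, and let $F_0$ be the value of $F$ at $x=0$. As $F\le1$,
\[
F_0^{5/3}\le C\int_{\{x>0\}}\bigl(F^{2/3}|F_z|+F^{5/3}\bigr)\dd z\le CI .
\]
Where $x<0$ and $F>0$, we have $h=H+V\ge c(x^2+F^{2/3})$. The function $F\mapsto F^2/(x^2+F^{2/3})$ is increasing, so Hardy's inequality gives
\[
\int_{\{x<0\}}\frac{F^2}h\dd z\le C\int_{\{x<0\}}\Bigl(\frac{F_0^2}{x^2+F_0^{2/3}}+\frac{(F-F_0)^2}{x^2}\Bigr)\dd z\le CI .
\]
Thus \eqref{eq:I1} implies $\int_\T I\dd\theta\le CD$.

We record two consequences. First, $F(\theta,\pi)\le C(I^{3/5}+\xi^{1/2}I^{1/2})$ and $H(\pi)\le C\xi^2$. Hence
\begin{equation}\label{eq:lift}
h(\theta,\pi)\le C\bigl(I(\theta)^{2/5}+\xi^2\bigr)\qquad\text{if }p(\theta,\pi)\ge\tfrac12 .
\end{equation}
Secondly, $V^3\le F^2+Cf^2$ and $F^2\le I$ at $z=\pi-\rho$. By \eqref{eq:f},
\begin{equation}\label{eq:V}
\|V(\cdot,\pi-\rho)\|_{L_2(\T)}\le C_\rho D^{1/3}.
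\end{equation}

\step{Step 4: A gradient estimate with the sharp constant.}
On $\Omega_2\cap\{h>0\}$ consider
\[
v=\frac{|\nabla h|^2+h^2}h ,
\]
which equals $2\kappa$ for the collar $\kappa h_*$. Choose $\bar\kappa=\kappa+C_2\xi$ such that $v\le2\bar\kappa$ at $z=z_1$. We claim that
\begin{equation}\label{eq:grad}
\int_{\Omega_2}B^3\le CZ,\qquad\text{where}\quad B=\Bigl(|\nabla h|-\sqrt{h(2\bar\kappa-h)}\Bigr)_+\one_{\{h\ge2w^2\}} .
\end{equation}
Only the set $\{v>2\bar\kappa\}$ matters, and there $v\ge1$ and $\nabla h\neq0$. Let $h_{nn}$ be the second derivative of $h$ in the direction of $\nabla h$, and put $\tau=2h_{nn}+2h-v$. From $h\nabla v=2\nabla^2h\,\nabla h+(2h-v)\nabla h$ and $|\nabla h|^2=h(v-h)$ we get
\begin{equation}\label{eq:tau}
\nabla h\cdot\nabla v=(v-h)\tau,\qquad h|\nabla v|^2\ge(v-h)\tau^2 .
\end{equation}
Taking the divergence and using $|\nabla^2h|^2\ge h_{nn}^2=\frac14(\tau+v-2h)^2$, we find
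\begin{equation}\label{eq:bern}
\begin{aligned}
\dv(h\nabla v)&=2|\nabla^2h|^2-(v-h)\tau-(v-2h)(p-h)+2\nabla h\cdot\nabla p\\
&\ge\tfrac12\tau^2-h\tau+\tfrac12(v-2h)(v-2p)+2\nabla h\cdot\nabla p .
\end{aligned}
\end{equation}
For large $N$ we introduce
\[
\sigma=\Bigl(1-\frac{2\bar\kappa}v\Bigr)_+,\qquad s=h^{3/2}v^{3/4},\qquad\mathcal T(s)=\min\{(s-w^3)_+,N\},
\]
and test \eqref{eq:bern} with $\zeta=\sigma^2\mathcal T(s)$. Since $v-2p\ge\sigma v-2f_+$, this gives
\begin{equation}\label{eq:J}
\int_{\Omega_2}J\le\int_{\Omega_2}\zeta\bigl(vf_++2|\nabla h||\nabla p|\bigr),
\end{equation}
where
\[
J=h\nabla v\cdot\nabla\zeta+\zeta\bigl(\tfrac12\tau^2-h\tau+\tfrac12(v-2h)\sigma v\bigr).
\]
To justify the test, multiply $\zeta$ by a cut-off that vanishes for $h\le\eta$ and equals one for $h\ge2\eta$. On its support $v\in H^2$. The additional term is at most $CN\int_{\{\eta<h<2\eta\}}(v^2+|\nabla^2h|^2)$, which tends to zero by Lemma \ref{lem:thin}. The lower bounds for $J$ below allow the use of Fatou's lemma.

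With $\lambda=s\mathcal T'(s)/\mathcal T(s)$ we have, on $\{\zeta>0\}$,
\[
\nabla\zeta=\zeta\Bigl[\Bigl(2\frac{1-\sigma}\sigma+\frac34\lambda\Bigr)\frac{\nabla v}v+\frac32\lambda\frac{\nabla h}h\Bigr].
\]
Suppose first that $s\ge21w^3$. Then $0\le\lambda\le\frac{21}{20}$, and so $2\frac{1-\sigma}\sigma+\frac34\lambda+\frac12\ge\frac1\sigma(\frac12+\frac34\lambda)$. Writing $\tau=\sigma vy$ and $e=h/v\le h_1$, we deduce from \eqref{eq:tau} that
\[
J\ge\zeta\sigma v^2\Bigl[(1-e)\Bigl(\bigl(\tfrac12+\tfrac34\lambda\bigr)y^2+\tfrac32\lambda y\Bigr)-ey+\tfrac12-e\Bigr].
\]
For $e=0$, the quadratic polynomial in $y$ has discriminant $\frac94\lambda^2-\frac32\lambda-1$, which is negative for $0\le\lambda\le\frac{21}{20}$. We can thus fix $h_1$ so small that $J\ge c\,\zeta\sigma v^2$.

If instead $w^3<s<21w^3$, then $h<8w^2$, and both $\zeta$ and $\zeta\lambda$ are at most $21w^3$. Hence $J\ge c\,\zeta\sigma v^2-Cw^3(v^2+|\nabla^2h|^2)$. Since $v\le2|\nabla h|^2/h$, Lemma \ref{lem:thin} shows that the last term contributes at most $Cw^3(X+w)\le CZ$ to the integral.

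On the support of $\zeta$ we have $\zeta/\sigma\le s$ and $s/(h^2v)=s^{-1/3}\le1/w$. By the Cauchy--Schwarz inequality and \eqref{eq:hardy}, the right-hand side of \eqref{eq:J} is at most
\[
C\Bigl(\int_{\Omega_2}\zeta\sigma v^2\Bigr)^{1/2}\Bigl(\frac1w\int_{\Omega_2}h^2vf_+^2+h^3|\nabla p|^2\Bigr)^{1/2}\le C\Bigl(\int_{\Omega_2}\zeta\sigma v^2\Bigr)^{1/2}\Bigl(\frac Dw\Bigr)^{1/2}.
\]
The first factor is finite by Lemma \ref{lem:thin}. Hence $\int_{\Omega_2}\zeta\sigma v^2\le CZ$, and we let $N\to\infty$. Where $B>0$, we have $s-w^3\ge s/2$ and $B\le2\sigma\sqrt{hv}$, so that $B^3\le8\sigma^3sv^2$. This proves \eqref{eq:grad}.

\step{Step 5: Integration along the axis.}
For almost every $\theta$, define $r=r(\theta)>0$ by
\[
r^4=w^4+\xi^4+\int_{z_1}^\ell B^3\dd z+\frac1w\Bigl(I(\theta)+f(\theta,z_1)^2+\int_{z_1}^\ell h^3p_z^2\dd z\Bigr).
\]
The previous steps give $\int_\T r^4\dd\theta\le C(Z+\xi^4)$. Each term in the bracket is at most $wr^4\le r^5$.

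For $z\ge z_1$ we write $h=\bar\kappa(1-\cos\omega)$ with $0\le\omega\le\pi/2$. Then $\omega$ is comparable to $\sqrt h$, and
\begin{equation}\label{eq:omega}
\omega(z_1)\ge\pi-z_1-Cr,\qquad|\omega_z|\le1+C\frac B\omega\quad\text{where }h\ge2w^2 .
\end{equation}
We claim that, for a large constant $K$,
\begin{equation}\label{eq:slice}
\omega(z)\ge\pi-z-2Kr\quad\text{on }[z_1,\pi],\qquad h(\theta,\pi)\le Cr^2 .
\end{equation}
This is trivial if $2Kr\ge\pi-z_1$, so assume the contrary. Let $z\le\pi-2Kr$, and suppose that $\omega(z')\ge\pi-z'-Kr$ for all $z'\in[z_1,z]$. Then $\omega(z')\ge(\pi-z')/2\ge Kw$. By \eqref{eq:omega} and H\"older's inequality,
\[
\omega(z)\ge\pi-z-Cr-Cr^{4/3}\Bigl(\int_{2Kr}^\infty x^{-3/2}\dd x\Bigr)^{2/3}\ge\pi-z-Cr,
\]
with $C$ independent of $K$. For large $K$, continuity gives $\omega\ge\pi-z-Kr$ on $[z_1,\pi-2Kr]$. This implies the first part of \eqref{eq:slice}.

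For the second part we distinguish two cases. Suppose that $h\le K^2r^2$ somewhere in $[\pi-2Kr,\pi]$. Integrating \eqref{eq:omega} from the last such point to $\pi$ gives $\omega(\pi)\le CKr$. Otherwise, $h\ge c(\pi-z+Kr)^2$ on the whole of $[z_1,\pi]$, and
\[
|f(\theta,\pi)|\le r^{5/2}+r^{5/2}\Bigl(\int_{z_1}^\pi h^{-3}\dd z\Bigr)^{1/2}\le CK^{-5/2}.
\]
For large $K$ we get $p(\theta,\pi)\ge\frac12$, and \eqref{eq:lift} applies. We now fix $K$, and \eqref{eq:slice} is proved.

\step{Step 6: Conclusion.}
By \eqref{eq:slice} we have $\int_\Sigma h^2\le C(Z+\xi^4)$, and it remains to bound $\xi$. On the circle $z=\pi-\rho$, the first part of \eqref{eq:slice} and the inequality $h\le H+V$ give
\[
-C\rho\,r\le U\le C(\rho+\xi)\xi+V .
\]
We insert this into \eqref{eq:xi}, and use \eqref{eq:V} and $D\le Z\le1$. The result is
\[
\xi\le C(\rho+\xi)\xi+C_\rho Z^{1/4}.
\]
Choose $\rho$ with $C\rho\le\frac14$, and then $Z_0$ and $\eps_*$ so small that $C\xi\le\frac14$. It follows that $\xi\le CZ^{1/4}$.
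\end{proof}

\subsection{The lobe}
We construct two weights. The first vanishes linearly at the contact line, up to a smoothing on the scale $w$. It will show that the lobe cannot be steeper than the neck.

\begin{lemma}[A concave weight]\label{lem:concave}
There are weights $\phi_w$, $0<w\le\eps_*$, which are Lipschitz and non-decreasing in $w$ and satisfy $\|\phi_w\|_{W^2_\infty}\le C/w$, such that under the hypotheses of Proposition \ref{prop:neck}
\[
\Q_{\phi_w}[h]\ge cM^2-C\frac Z{w^2}.
\]
\end{lemma}

\begin{proof}
Write $x=z-\pi$. For small $a\in(0,L)$ let $\phi=1-(1-x/a)_+^3$ on $(0,L)$, and put $\mu=-\phi''=6a^{-2}(1-x/a)_+$. We claim that all $g\in H^2(0,L)$ with $g'(L)=0$ satisfy
\begin{equation}\label{eq:b}
b(g):=\int_0^L\phi(g''^2-g'^2)+\frac\mu4(g'^2+2gg''+g^2)\ge c\|g\|_{H^1}^2-C\bigl(g(0)^2+g'(0)^2\bigr).
\end{equation}
Suppose first that $g(0)=0$. With $y=x/a\in(0,1)$ we have
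\[
\frac{\mu x^2}\phi=\frac{6y(1-y)}{3-3y+y^2}\le\vartheta^2
\]
for some $\vartheta<1$, since $7y^2-9y+3>0$. As $\mu$ is non-increasing, Hardy's inequality gives $\int\mu g^2/x^2\le4\int\mu g'^2$. Therefore
\[
\frac12\Bigl|\int_0^a\mu gg''\Bigr|\le\vartheta P,\qquad P:=\int_0^a\phi g''^2+\frac\mu4g'^2 ,
\]
and so $b(g)\ge(1-\vartheta)P+\int_a^Lg''^2-\int_0^Lg'^2$. By scaling,
\[
P\ge c\Bigl(a^{-1}g'(a)^2+a^{-2}\int_0^ag'^2\Bigr)
\]
with $c$ independent of $a$. On $(a,L)$, Poincar\'e's inequality gives $\|g'\|_{L_2}\le\frac L\pi\|g''\|_{L_2}+C|g'(a)|$. Since $L<\pi$, we obtain $b(g)\ge c\|g\|_{H^1}^2$ if $a$ is small, and we fix such an $a$. For general $g$, one integration by parts shows that
\[
|b(g)-b(g-g(0))|\le C|g(0)|\bigl(|g'(0)|+\|g\|_{H^1}\bigr),
\]
and \eqref{eq:b} follows.

Extend $\phi$ and $\mu$ by zero to $x<0$, and define
\[
\phi_w=\phi+\frac3{4aw}(w-|x|)_+^2 .
\]
The second term removes the corner of $\phi$, and $\phi_w''=-\mu+\frac3{2aw}\one_S$ with $S=\{|x|<w\}$. The monotonicity and the bounds are immediate. We use \eqref{eq:Q} and the inequality $\int_\T(h_{\theta\theta}^2-h_\theta^2)\dd\theta\ge0$ to get
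\[
\Q_{\phi_w}[h]\ge\int_\T b\bigl(h(\theta,\pi+\cdot)\bigr)\dd\theta-\frac Cw\int_S\bigl(|\nabla h|^2+h|h_{zz}|+h^2\bigr).
\]
Now $\int_S|\nabla^2h|^2\le C(X+w)\le CZ/w^3$. Together with \eqref{eq:neck} this gives $\int_S|\nabla h|^2\le CZ/w$ and $\int_Sh^2\le CwZ$. The lemma follows from \eqref{eq:b} and \eqref{eq:neck}.
\end{proof}

The second weight is $\psi^2$, extended by zero to $z<\pi$. For this weight the lobe itself produces no entropy.

\begin{lemma}[The square of the lobe as a weight]\label{lem:square}
Let $\pi<\ell\le15\pi/8$. Then all $0\le h\in H^2$ satisfy
\[
\Q_{\psi^2}[h]\ge c\|h-A\psi\|_{L_2(\Omega_d)}^2-C\|h\|_{L_2(\Sigma)}\bigl(\|h\|_{L_2(\Sigma)}+\|\nabla h\|_{L_2(\Sigma)}+M\bigr).
\]
\end{lemma}

\begin{proof}
We use the variable $y=\ell-z\in(0,L)$, so that $\psi=\cos y+\beta$ with $\beta=-\cos L$. Expand $h$ in the real Fourier basis in $\theta$. By \eqref{eq:Q}, a mode of order $k$ with coefficient $g(y)$, where $g'(0)=0$, contributes
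\[
q_k(g)=q_0(g)+k^2\int_0^L\bigl(2\psi^2g'^2+\psi\psi'gg'\bigr)+k^2(k^2-1)\int_0^L\psi^2g^2 .
\]
Here
\[
q_0(g)=\int_0^L(g''+g)(\psi N)',\qquad N=\psi g'-\psi'g .
\]
Since $\psi''+\psi=\beta$ and $\psi N$ vanishes at both ends, $q_0$ does not change when a multiple of $\psi$ is added to $g$. By density we may assume that $g$ is smooth.

\step{Step 1: The case $g(L)=0$.}
Then $N(0)=N(L)=0$. We have $g''+g=N'/\psi+\beta g/\psi$ and $(g/\psi)'=N/\psi^2$. Integration by parts yields
\[
q_0(g)=\int_0^LN'^2-\Bigl[\frac12\Bigl(\frac{\psi'}\psi\Bigr)'+\frac\beta\psi\Bigr]N^2=\int_0^LN'^2+\Bigl[\frac{1-\beta^2}{2\psi^2}-\frac\beta{2\psi}\Bigr]N^2 .
\]
The last bracket is at least $-\beta_+^2/(8(1-\beta^2))$. For $L\le7\pi/8$ this is at least $-\frac18\cot^2\frac\pi8>-\frac34$. Since $\int N^2\le\frac{49}{64}\int N'^2$, we conclude that
\[
q_0(g)\ge\frac25\int_0^LN'^2 .
\]
Put $j=\psi'g$. Then $\psi g'=N+j$ and $\int\psi gN'=-\int(N+2j)N$. The coefficient of $k^2$ in the second term of $q_k$ can thus be written in two ways:
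\[
\int_0^L2N^2+5Nj+3j^2=\int_0^LN^2+3Nj+3j^2-\psi gN' .
\]
For $k=1$ we use the first form, which is at least $\int(\frac29j^2-\frac14N^2)$. For $k\ge2$ we use the second form, together with $N^2+3Nj+3j^2\ge\frac34j^2$ and
\[
k^2(k^2-1)\psi^2g^2-k^2\psi gN'\ge-\frac{k^2}{4(k^2-1)}N'^2\ge-\frac13N'^2 .
\]
In both cases $q_k(g)\ge c\int(N'^2+j^2)$, uniformly in $k\ge1$.

The function $\psi$ is comparable to $L-y$. Hardy's inequality gives $\|\psi(g/\psi)'\|_{L_2}\le C\|N'\|_{L_2}$. A second application gives $\|g/\psi-\alpha\|_{L_2}\le C\|N'\|_{L_2}$, where $\alpha=\int g/\int\psi$. Hence $\|g-\alpha\psi\|_{H^1}\le C\|N'\|_{L_2}$. For $k\ge1$, the number $\alpha$ is controlled by $\|j\|_{L_2}+\|N'\|_{L_2}$. Altogether,
\begin{equation}\label{eq:qk}
q_0(g)\ge c\|g-\alpha\psi\|_{H^1}^2,\qquad q_k(g)\ge c\|g\|_{H^1}^2\quad(k\ge1).
\end{equation}

\step{Step 2: General boundary values.}
We apply Step 1 to the modes $g$ of $h-A\psi$. This function has the same value of $\Q_{\psi^2}$ as $h$, and its mode $k=0$ has integral zero. Write $g=\tilde g+g(L)\chi_k$. Here $\chi_k(y)=\chi((1+k)(L-y))$, and $\chi$ is a cut-off that equals one near $0$ and is supported in $[0,L/2)$. On the support of $\chi_k$ we have $\psi\le C/(1+k)$. Moving one derivative off $\tilde g''$ and using $\tilde g(L)=0$, we find for the associated bilinear form that
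\[
|q_k(\tilde g,\chi_k)|\le C|g'(L)|+C(1+k)^{1/2}\|\tilde g\|_{H^1},\qquad|q_k(\chi_k)|\le C(1+k).
\]
For $k=0$, the number $\alpha$ that belongs to $\tilde g$ is at most $C|g(L)|$ in modulus. So \eqref{eq:qk} gives, for all $k\ge0$,
\[
q_k(g)\ge c\|g\|_{L_2}^2-C|g(L)|\bigl((1+k)|g(L)|+|g'(L)|\bigr).
\]
It remains to sum over the modes and to note that $\psi=0$ and $|\nabla(A\psi)|\le CM$ on $\Sigma$.
\end{proof}

The bound $\ell\le15\pi/8$ is used only in Step 1 of this lemma.

\subsection{Proof of the drainage law}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\bar\E(t)=\frac1t\int_0^t\E$. By the energy inequality and Theorem \ref{thm:conv}, $\E\ge0$ almost everywhere, $\bar\E$ decreases to zero, and
\begin{equation}\label{eq:mono}
\E(t)\le\bar\E(t),\qquad\int_t^\infty D\le\bar\E(t)\qquad\text{for all }t>0 .
\end{equation}
For a small $\eps\in(0,\eps_*)$, to be fixed below, we set
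\[
w(t)=t^{-1/4}+\eps\bar\E(t)\quad(t\ge t_0),\qquad w(t)=w(t_0)\quad(t\le t_0).
\]
Here $t_0=t_0(\eps)\ge1$ is so large that $\bar\E\le\eps$, $w\le\eps_*$ and $\|u\|\le\eps_*$ for $t\ge t_0$. Then Proposition \ref{prop:neck} applies at almost every $t\ge t_0$. The function $w$ is Lipschitz and non-increasing, so $\phi_{w(t)}$ is an admissible weight. In \eqref{eq:ent}, the initial value and the interval $[0,t_0]$ contribute a constant $C_\eps$. In Step 1, the constants $C$ do not depend on $\eps$.

\step{Step 1: The upper bound.}
For $T\ge t_0$ let
\[
K=K(T)=1+\sup_{t_0\le t\le T}t^{-3/4}\int_0^t(X+\E),
\]
which is finite and non-decreasing. On $[t_0,T]$ we have $\bar\E\le Kt^{-1/4}$, and hence $t^{-1/4}\le w\le(1+\eps K)t^{-1/4}$. Summation over dyadic intervals and \eqref{eq:mono} give
\begin{equation}\label{eq:dyadic}
\int_{t_0}^T\bigl(t^{1-\alpha}D+t^{-\alpha}X\bigr)\dd t\le CKT^{3/4-\alpha},\qquad\alpha\in\{\tfrac14,\tfrac12\}.
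\end{equation}
Since $Z/w^2=w^2+D/w^3+wX$, the case $\alpha=\frac14$ yields
\[
\int_{t_0}^T\frac Z{w^2}\dd t\le C(\eps K^2+K)T^{1/2}.
\]
We apply \eqref{eq:ent} with the weight $\phi_{w(t)}$ and drop its first term. Lemma \ref{lem:concave} and \eqref{eq:neck} then give
\[
\int_{t_0}^T\bigl(M^2+\|h_z\|_{L_2(\Sigma)}^2\bigr)\dd t\le C_\eps+C(\eps K^2+K)T^{1/2}.
\]
Next we apply \eqref{eq:ent} with $\phi=1$. By Lemma \ref{lem:coer} and the Cauchy--Schwarz inequality,
\[
\int_0^T(X+\E)\dd t\le C_\eps+C\int_{t_0}^T\bigl(M+\|h_z\|_{L_2(\Sigma)}\bigr)\dd t\le\bigl(C_\eps+C(\eps K^2+K)^{1/2}\bigr)T^{3/4}.
\]
This holds for all $T\ge t_0$, so $K\le C_\eps+C(\eps K^2+K)^{1/2}$. We fix $\eps$ with $C\sqrt\eps\le\frac12$ and conclude that $K$ is bounded independently of $T$. Together with \eqref{eq:mono} and Lemma \ref{lem:coer}, this proves (i).

\step{Step 2: The lower bound and the shape of the lobe.}
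We now know that $w$ is comparable to $t^{-1/4}$. The case $\alpha=\frac12$ of \eqref{eq:dyadic} gives
\begin{equation}\label{eq:Zw}
\int_{t_0}^T\frac Zw\dd t=\int_{t_0}^T\Bigl(w^3+\frac D{w^2}+w^2X\Bigr)\dd t\le CT^{1/4}.
\end{equation}
Let $n(t)=\|h(t)\|_{L_2(\Sigma)}$. By (i) we have $M\le Cw\le CZ^{1/2}/w$. In view of \eqref{eq:neck}, the error term in Lemma \ref{lem:square} is therefore at most $CnZ^{1/2}/w\le CZ/w$. Moreover, the Cauchy--Schwarz inequality gives
\[
\Bigl(\int_{\Omega_d}\psi\Bigr)^2\le M\int_{\Omega_d}\frac{\psi^2}h .
\]
Thus \eqref{eq:ent} with the weight $\psi^2$ implies, for every $T\ge t_0$,
\begin{equation}\label{eq:final}
\frac1{M(T)}+\int_{t_0}^T\|h-A\psi\|_{L_2(\Omega_d)}^2\dd t\le C+C\int_{t_0}^T\frac{nZ^{1/2}}w\dd t\le CT^{1/4}.
\end{equation}
This proves (ii) and (iii).

\step{Step 3: The thickness of the neck.}
By \eqref{eq:neck} and \eqref{eq:Zw}, the quantity $Y(T)=\int_{t_0}^Tn^2/w\dd t$ is at most $CT^{1/4}$. On the other hand, (i), \eqref{eq:final} and \eqref{eq:Zw} give
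\[
c\,T^{1/4}\le\frac1{M(T)}\le C+CY(T)^{1/2}T^{1/8}.
\]
Hence $Y(T)\ge cT^{1/4}$ for large $T$. For a sufficiently large fixed $\Lambda$, the difference $Y(\Lambda T)-Y(T)$ is then comparable to $T^{1/4}$. On $[T,\Lambda T]$ the function $w$ is comparable to $T^{-1/4}$. So $\int_T^{\Lambda T}n^2\dd t$ lies between two positive constants, which is (iv).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BF} F.~Bernis and A.~Friedman, Higher order nonlinear degenerate parabolic equations, \emph{J. Differential Equations} 83 (1990), 179--206.

\bibitem{BCS} A.~Burchard, M.~Chugunova and B.~K.~Stephens, Convergence to equilibrium for a thin film equation on a cylindrical surface, \emph{Comm. Partial Differential Equations} 37 (2012), 585--609.

\bibitem{CY} S.~Y.~Cheng and S.~T.~Yau, Differential equations on Riemannian manifolds and their geometric applications, \emph{Comm. Pure Appl. Math.} 28 (1975), 333--354.

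\bibitem{CC} K.-L.~Cheung and K.-S.~Chou, On the stability of single and multiple droplets for equations of thin film type, \emph{Nonlinearity} 23 (2010), 3003--3028.

\bibitem{EG} C.~M.~Elliott and H.~Garcke, On the Cahn--Hilliard equation with degenerate mobility, \emph{SIAM J. Math. Anal.} 27 (1996), 404--423.

\bibitem{Fis} J.~Fischer, Upper bounds on waiting times for the thin-film equation: the case of weak slippage, \emph{Arch. Ration. Mech. Anal.} 211 (2014), 771--818.

\bibitem{GO} L.~Giacomelli and F.~Otto, Droplet spreading: intermediate scaling law by PDE methods, \emph{Comm. Pure Appl. Math.} 55 (2002), 217--254.

\bibitem{Gru} G.~Gr\"un, Degenerate parabolic differential equations of fourth order and a plasticity model with non-local hardening, \emph{Z. Anal. Anwendungen} 14 (1995), 541--574.

\bibitem{Ham} P.~S.~Hammond, Nonlinear adjustment of a thin annular film of viscous fluid surrounding a thread of another within a circular cylindrical pipe, \emph{J. Fluid Mech.} 137 (1983), 363--384.

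\bibitem{JW} A.~F.~Jones and S.~D.~R.~Wilson, The film drainage problem in droplet coalescence, \emph{J. Fluid Mech.} 87 (1978), 263--288.

\bibitem{JLLV} J.~Joussen, J.~Laudien, C.~Lienstromberg and J.~J.~L.~Vel\'azquez, Analysis of a three-dimensional fluid flow in rotating cylinders, arXiv:2605.10305 (2026).

\bibitem{LP} R.~S.~Laugesen and M.~C.~Pugh, Energy levels of steady states for thin-film-type equations, \emph{J. Differential Equations} 182 (2002), 377--415.

\bibitem{LV} P.-L.~Lions and C.~Villani, R\'egularit\'e optimale de racines carr\'ees, \emph{C. R. Acad. Sci. Paris S\'er. I} 321 (1995), 1537--1541.

\bibitem{Lis} J.~R.~Lister, J.~M.~Rallison, A.~A.~King, L.~J.~Cummings and O.~E.~Jensen, Capillary drainage of an annular film: the dynamics of collars and lobes, \emph{J. Fluid Mech.} 552 (2006), 311--343.

\bibitem{MST} J.~L.~Marzuola, S.~Swygert and R.~Taranets, Nonnegative weak solutions of thin film equations related to viscous flows in cylindrical geometries, arXiv:1902.08685 (2019).

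\bibitem{MWW} R.~A.~McKinlay, A.~W.~Wray and S.~K.~Wilson, Late-time draining of a thin liquid film on the outer surface of a circular cylinder, \emph{Phys. Rev. Fluids} 8 (2023), 084001.

\bibitem{Mod} L.~Modica, A gradient bound and a Liouville theorem for nonlinear Poisson equations, \emph{Comm. Pure Appl. Math.} 38 (1985), 679--684.

\bibitem{Puk} V.~V.~Pukhnachov, Capillary/gravity film flows on the surface of a rotating cylinder, \emph{J. Math. Sci.} 130 (2005), 4871--4883.

\bibitem{YH} S.~G.~Yiantsios and B.~G.~Higgins, Rayleigh--Taylor instability in thin viscous films, \emph{Phys. Fluids A} 1 (1989), 1484--1501.

\end{thebibliography}

\end{document}
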